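\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\hi}{\hat\imath}
\newcommand{\HH}{\widehat H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\crit}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On hyperbolic closed geodesics of Finsler spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long conjectured that a Finsler metric on $S^n$ with a hyperbolic closed
geodesic has infinitely many closed geodesics. We prove this when no closed
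geodesic in resonance with the hyperbolic one has small index, with a further
restriction if $n$ is even. In particular, the conjecture holds on
odd-dimensional spheres, $n\geq5$, under a curvature pinching condition and
with no non-degeneracy assumption. The general case remains open.

The proof rests on a crossing energy bound: every iterate of a hyperbolic
geodesic splits off the loop homology in a window of lengths whose width does
not depend on the iterate. We combine this with the ring structure of
Rabinowitz loop homology and with the rotation of loops, which detects the
multiplicity of the iterate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the Main Result}

\subsection{Introduction}
We show that, for a class of Finsler metrics on the sphere $S^n$, a single
hyperbolic closed geodesic forces infinitely many prime closed geodesics. The
metrics need not be reversible, and the other closed geodesics may be
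degenerate.

Some hypothesis on the metric is needed. Katok constructed irreversible Finsler
metrics, arbitrarily close to the round one, with finitely many closed geodesics
\cite{Ka,Zi83}. (For Riemannian spheres, the existence of infinitely many is the
result of the recent preprint \cite{OA}.) All closed geodesics in Katok's
examples are elliptic, and Long conjectured that
\begin{center}
\emph{a Finsler metric on $S^n$ with a hyperbolic closed geodesic\\
has infinitely many prime closed geodesics};
\end{center}
see \cite{Lo06,BM}. For $n=2$ this follows from \cite{CGHHL1,CGHHL2}. In higher
dimensions, the results known to us either assume that \emph{all} closed
geodesics are hyperbolic, as in \cite{Hi}, or count closed geodesics and show
that some of them are not hyperbolic; see \cite{Ra07,Wa,DLW} and, most recently,
\cite{DD}. Results of the second kind, usually proved for bumpy or pinched
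metrics, do not exclude further closed geodesics which are hyperbolic.

Long's conjecture is a counterpart of the generalized Hofer--Zehnder conjecture
in symplectic dynamics. Ginzburg and G\"urel \cite{GG} found that the energy
needed to approach an iterate of a hyperbolic orbit has a positive lower bound
independent of the iterate. They deduced that a hyperbolic fixed point forces
infinitely many periodic points for Hamiltonian diffeomorphisms of certain
monotone manifolds, and Bator\'eo \cite{Ba} carried this over to
symplectomorphisms. This crossing energy bound is the starting point here.
Versions of it for geodesic flows and for symplectizations appear in
\cite{GGM,CP}.

The closest earlier result is due to \c Cineli, Ginzburg, G\"urel and
Mazzucchelli \cite{CGGM}. It concerns Reeb flows on boundaries of Liouville
domains with vanishing symplectic homology, under an index condition; see also
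\cite{CGG}. From \cite{CGGM} we take the plan of combining crossing energy, an
index gap and a bound on the lifetime of homology classes. The symplectic
homology of $T^*S^n$ does not vanish, and this creates two difficulties. The
bound on lifetimes needs a different proof, and an iterate of the hyperbolic
geodesic may represent a class which never dies.

\subsection{Existence of Infinitely Many Closed Geodesics (Main Theorem)}
For a closed geodesic $c$ we write $\ell(c)$ for the length, $i(c)$ for the Morse
index and $\hi(c)$ for the mean index. The \emph{mean frequency} is
$\alpha(c)=\hi(c)/\ell(c)$. Two closed geodesics are \emph{resonant} if they have
the same mean frequency. We say that a prime closed geodesic $c$ on $S^n$ has
\emph{large index} if
\begin{itemize}
\item $\hi(c)>n+1$, or
\item all iterates of $c$ are non-degenerate and $i(c)\geq3$.
\end{itemize}
For comparison, a great circle of the round metric has mean index $2n-2$.

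\begin{Theorem}[Main Theorem]\label{main}
Let $z$ be a hyperbolic prime closed geodesic of a Finsler metric $F$ on $S^n$,
$n\geq3$. Assume that every prime closed geodesic resonant with $z$, including
$z$ itself, has large index, and that one of the following holds:
\begin{itemize}
\item[(a)] $n$ is odd and $i(z)\neq n-1$;
\item[(b)] $n$ and $i(z)$ are even;
\item[(c)] $n$ is even and $\hi(c)>2n-1$ for every prime closed geodesic $c$
resonant with $z$.
\end{itemize}
Then $F$ has infinitely many prime closed geodesics.
\end{Theorem}

Nothing is assumed about the closed geodesics which are not resonant with $z$.
For instance, if $\ell_{\min}$ is the length of a shortest closed geodesic, the
theorem applies whenever
\[
\alpha(z)\,\ell_{\min}>n+1\quad(n\text{ odd}),\qquad
\alpha(z)\,\ell_{\min}>2n-1\quad(n\text{ even}).
\]

Hyperbolicity is used through Theorem~\ref{crossing}. It shows that the local
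homology of $z^k$ is a direct summand of the loop homology in a window of lengths
of fixed width, however many other geodesics lie in that window.

We argue by contradiction. If there are finitely many prime closed geodesics,
then a class which dies in the loop space does so within a bounded increase of
length (Theorem~\ref{depth}). Dirichlet's theorem provides $k$ for which the
geodesics near the window, but outside it, have indices away from $i(z^k)$. It
follows that $z^k$ carries the homology of the whole loop space in degrees
$i(z^k)$ and $i(z^k)+1$. When $n$ is odd, rotation of loops acts on the local
homology as multiplication by $k$, and on the global homology as multiplication
by $k\,i(z)/(n-1)$. This is the contradiction.

\begin{Remark}
Theorem~\ref{main} falls short of the full conjecture. It leaves open the case
in which a geodesic of small index is resonant with $z$. It also leaves open the
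case $i(z)=n-1$ and, outside (c), the case in which $n$ is even and $i(z)$ is
odd.\qed
\end{Remark}

The next proposition, proved in Section~\ref{sec:prop}, gives curvature
conditions under which the index hypotheses hold. Denote the flag curvature by
$K$ and the reversibility by $\lambda=\max\{F(-v):F(v)=1\}\geq1$.

\begin{Proposition}\label{pinch}
Let $F$ be a Finsler metric on $S^n$, $n\geq4$, such that either
\[
\Big(\frac{n+1}{n-1}\Big)^2\Big(\frac{\lambda}{\lambda+1}\Big)^2<K\leq1,
\qquad\text{or}\qquad
F\text{ is bumpy and }\Big(\frac{\lambda}{\lambda+1}\Big)^2<K\leq1 .
\]
If $F$ has a hyperbolic prime closed geodesic, of even index in case $n$ is even,
then $F$ has infinitely many prime closed geodesics.
\end{Proposition}

\begin{Example}
A great circle of the round sphere has the identity as its linearized Poincar\'e
map. An arbitrarily small perturbation of the metric makes it hyperbolic
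\cite{KT}. Its index then equals its mean index, and hence equals $2n-2$. After
rescaling, Proposition~\ref{pinch} applies to every Finsler metric near the
perturbed one. So for $n\geq4$ the round metric lies in the closure of an open
set of Finsler metrics, each of which has infinitely many closed geodesics. It
also lies in the closure of Katok's examples, which shows that hyperbolicity
cannot be dropped.\qed
\end{Example}

\section{Preliminaries}
Throughout, $M=S^n$ with $n\geq3$, and $F$ is a smooth, strongly convex Finsler
metric on $M$.

\subsection{Closed geodesics}
Let $\Lambda$ be the space of $H^1$ loops $\R/\Z\to M$, with the action of
$S^1=\R/\Z$ by rotation. Set
\[
E(\gamma)=\int_0^1F(\dot\gamma)^2\,d\tau,\qquad
\Lambda^t=\{\gamma:\sqrt{E(\gamma)}<t\}\quad(t>0).
\]
We have $\ell(\gamma)\leq\sqrt{E(\gamma)}$, with equality for loops of constant
speed. Closed geodesics are the non-constant critical points of $E$, and we count
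them up to rotation. Each is an iterate $c^k$ of a prime one.

Let $P_c\in\operatorname{Sp}(2n-2)$ be the linearized Poincar\'e map of $c$. The
\emph{nullity} is $\nu(c)=\dim\ker(P_c-1)$, and $c$ is \emph{non-degenerate} if
$\nu(c)=0$. The metric is \emph{bumpy} if all closed geodesics are
non-degenerate. The geodesic $c$ is \emph{hyperbolic} if $P_c$ has no eigenvalue
of modulus one.

\subsubsection{Index and mean index}
The mean index $\hi(c)=\lim i(c^k)/k$ satisfies $\hi(c^k)=k\,\hi(c)$ and
\begin{equation}\label{bounds}
\hi(c)-(n-1)\leq i(c)\leq i(c)+\nu(c)\leq\hi(c)+(n-1);
\end{equation}
see \cite{Lo02,Ra92}. Bott's formula \cite{Bo} reads
$i(c^k)=\sum_{\zeta^k=1}I_c(\zeta)$. Here $I_c$ is a function on the unit circle
with non-negative integer values, locally constant off the spectrum of $P_c$. In
particular $i(c^k)\geq i(c)$, and $i(z^k)=k\,i(z)$ if $z$ is hyperbolic.

Suppose that all iterates of $c$ are non-degenerate. Then
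$s\mapsto I_c(e^{2\pi is})$ jumps only at finitely many irrational points
$\theta\in(0,1)$, and its jumps $J_\theta$ add up to zero. Counting the fractions
$j/k$ to the right of each $\theta$ gives
\begin{equation}\label{bott}
i(c^k)=k\,\hi(c)+\sum_\theta J_\theta\,\psi(k\theta),\qquad
\psi(s)=s-\lfloor s\rfloor-\tfrac12 .
\end{equation}
Off $\Z$, the function $\psi$ is continuous, odd and $1$-periodic.

\subsection{Filtered loop homology}
We say that a closed geodesic $\gamma$ \emph{can contribute to degree $m$} if
$i(\gamma)\leq m\leq i(\gamma)+\nu(\gamma)+1$. By \eqref{bounds}, this implies
\begin{equation}\label{support}
\hi(\gamma)-(n-1)\leq m\leq\hi(\gamma)+n .
\end{equation}
We use the following consequence of Gromoll--Meyer theory \cite{GM}; see
\cite{Ra92} for Finsler metrics.
\begin{itemize}
\item[(M)] Assume that $F$ has finitely many prime closed geodesics. Then
$H_*(\Lambda^t;\Z)$ is finitely generated for every $t$. If $0<a<b\leq\infty$ and
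no closed geodesic with length in $[a,b)$ can contribute to degree $m$, then
$H_m(\Lambda^b,\Lambda^a)=0$ with any coefficients.
\end{itemize}

\subsubsection{The homology of $\Lambda$}
For a pair of $S^1$-spaces, the cross product with $[S^1]$ followed by the action
defines a natural operator $\Delta\colon H_m\to H_{m+1}$. Let $d=j(n-1)$ with $j$
positive and even. The following facts are contained in \cite{Zi77,Me}.
\begin{itemize}
\item[(H1)] If $n$ is odd, then $H_*(\Lambda;\Z)$ is free,
$H_d(\Lambda;\Z)\cong H_{d+1}(\Lambda;\Z)\cong\Z$, and $\Delta\colon H_d\to
H_{d+1}$ is multiplication by $\pm j$.
\item[(H2)] If $n$ is even, then $H_d(\Lambda;\Q)=0$.
\item[(H3)] If $n$ is even, let $o\in H^n(\Lambda;\F_2)$ be the pull-back of the
generator of $H^n(M;\F_2)$ under $\gamma\mapsto\gamma(0)$. Then the cap product
with $o$ is injective on $H_{d+1}(\Lambda;\F_2)$.
\end{itemize}
For (H3), recall that the spectral sequence of $\Omega M\to\Lambda\to M$
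degenerates modulo $2$. In total degree $d+1$ its only term is
$H_n(M)\otimes H_{d+1-n}(\Omega M)$.

\subsubsection{Critical values}
Fix a field $\F$. For $0\neq x\in H_*(\Lambda;\F)$, let $\crit(x)$ be the infimum
of those $t$ for which $x$ comes from $H_*(\Lambda^t;\F)$. The resonance theorem
of Hingston and Rademacher \cite[Theorem 1.1]{HR} states that there are constants
$\bar\alpha,\beta>0$, depending on $F$ and $\F$, such that
\begin{equation}\label{res}
|\deg x-\bar\alpha\,\crit(x)|\leq\beta\qquad
\text{for all }0\neq x\in H_*(\Lambda;\F).
\end{equation}

\subsection{Rabinowitz loop homology}
Let $\HH^t_*$ be the Rabinowitz Floer homology over $\F$, with action less than
$t\in\R$, of the unit cosphere bundle of $F$ in $T^*M$. When $|t|$ is zero or the
length of a closed geodesic, we take the direct limit from below. There are maps
$\HH^s_*\to\HH^t_*$ for $s\leq t$, with direct limit $\HH_*$. We need three
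properties.
\begin{itemize}
\item[(R1)] For $m\geq2$ we have $\HH_m^t\cong H_m(\Lambda^t;\F)$ if $t>0$, and
$\HH^t_m=0$ if $t\leq0$. Moreover, $\HH_{1-m}\cong H^m(\Lambda;\F)$, and
$\HH_{1-m}^{-t}\cong H^m(\Lambda,\Lambda^t;\F)$ if $t>0$ is not a length. These
isomorphisms commute with the maps that change the level.
\item[(R2)] There are associative products
$\HH^s_a\otimes\HH^t_b\to\HH^{s+t}_{a+b-n}$ which commute with changes of level.
For $s>0$ there is a unit $1\in\HH^s_n$, and multiplication by it is the map
$\HH_*^t\to\HH_*^{s+t}$.
\item[(R3)] The ring $\HH_*$ has an invertible element $\Theta$ of degree
$n+(2n-2)$.
\end{itemize}
Property (R1) combines the exact sequence of \cite{CFO} with the filtered
isomorphism between symplectic and loop homology \cite{AS,GX}. The filtered
product (R2) is constructed in \cite[Section 10]{CO}. The ring $\HH_*$ does not
depend on $F$, and (R3) is Uebele's theorem \cite{Ue} for the round metric, in
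the form given in \cite{CHO}.

\section{Proof of the Main Result}

\subsection{Crossing Energy Theorem}
We need the crossing energy bound of \cite{GG,Ba} in a form which keeps track of
integer coefficients and of the circle action, so we prove it directly.

\begin{Theorem}[Crossing Energy Theorem]\label{crossing}
Let $z$ be a hyperbolic prime closed geodesic. There is a constant $c_\infty>0$
with the following property. Let $k\geq1$, $t=k\,\ell(z)$, $d=k\,i(z)$ and
$0<\eps<c_\infty$. Then there is an $S^1$-equivariant map
\[
\iota\colon(\cD,\partial\cD)\to(\Lambda^{t+\eps},\Lambda^{t-\eps}),\qquad
\cD=S^1\times_{\Z_k}D^d,
\]
which is split injective on homology with any coefficients. The generator of
$\Z_k$ acts on the disk $D^d$ by an orthogonal map of determinant
$(-1)^{(k-1)i(z)}$.
\end{Theorem}

\begin{proof}
All constants in this proof are independent of $k$.

\emph{Step 1: the discrete length.}
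Write $\ell=\ell(z)$ and parametrize $z$ by arc length. Let
$V=\R/\ell\Z\times B$, where $B\subset\R^{n-1}$ is a small open ball. Choose a
local diffeomorphism $e\colon V\to M$ with $e(\theta,0)=z(\theta)$, such that the
disk $e(\{\theta\}\times B)$ is tangent at $z(\theta)$ to the kernel of the fiber
derivative of $F$ at $\dot z(\theta)$. Give $V$ the pulled-back metric. We call
$\R/\ell\Z\times\{0\}$ the \emph{core}.

Choose $N\geq3$ so that $3h$ is less than the injectivity radius, where
$h=\ell/N$. For $i\in\Z$ put
\[
S_i(y,y')=\operatorname{dist}\big(e(ih,y),\,e((i+1)h,y')\big).
\]
This function is smooth near $(0,0)$, and $S_i(0,0)=h$. The first variation
formula gives $dS_i(0,0)=0$.

Let $X$ be the space of $Nk$-periodic sequences $x=(x_i)_{i\in\Z}$ in
$\R^{n-1}$. Set $|x|^2=\sum|x_i|^2$ and $|x|_\infty=\max|x_i|$, where sums run
over one period. By Taylor's formula,
\begin{equation}\label{taylor}
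S(x):=\sum S_i(x_i,x_{i+1})
=t+\tfrac12\langle Ax,x\rangle+O(|x|_\infty|x|^2)
\end{equation}
for a symmetric operator $A$. This operator commutes with the shift
$(\sigma x)_i=x_{i+N}$.

On complex sequences with $x_{i+N}=\zeta x_i$, the operator $A$ acts by a
Hermitian matrix $A(\zeta)$ of size $N(n-1)$. This matrix does not depend on $k$,
and it is defined and continuous for all $|\zeta|=1$. An element of its kernel
consists of the values at the points $ih$ of a normal Jacobi field $Y$ with
$Y(\theta+\ell)=\zeta Y(\theta)$. Since $z$ is hyperbolic, the kernel is zero.

By compactness of the circle, there is $\kappa>0$ such that all eigenvalues of
all $A(\zeta)$ have absolute value at least $4\kappa$. The index of $A(\zeta)$ is
therefore constant. It equals $i(z)$, because $A(1)$ is the index form of $z$ on
broken normal Jacobi fields. Hence $X=X^+\oplus X^-$ splits into the positive and
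negative spaces of $A$, with $\dim X^-=d$, and
\[
\det(\sigma|_{X^-})=\prod_{\zeta^k=1}\zeta^{\,i(z)}=(-1)^{(k-1)i(z)} .
\]

\emph{Step 2: the map $\iota$.}
Let $\cX$ be the quotient of $\R\times X$ by
$(s,x)\sim(s+\ell,\sigma^{-1}x)$. It is a vector bundle over $\R/\ell\Z$, with
subbundles $\cX^\pm$, and $S^1$ acts on it by $\tau\cdot[s,x]=[s+\tau t,x]$.

For $|x|_\infty$ small, let $\gamma_x\colon\R\to M$ be the broken geodesic with
$\gamma_x(ih)=e(ih,x_i)$ which has constant speed on each $[ih,(i+1)h]$. Define
\[
\iota[s,x](\tau)=\gamma_x(s+\tau t).
\]
This is well defined and equivariant. Write $S_i(x_i,x_{i+1})=h+u_i$, so that
$u_i=O(|x_i|^2+|x_{i+1}|^2)$. Since $t=Nkh$,
\[
E(\iota[s,x])=Nk\sum(h+u_i)^2
=t^2+2t\Big(\sum u_i+\frac1{2h}\sum u_i^2\Big).
\]
Thus $\sqrt{E(\iota[s,x])}\leq S(x)+O(|x|_\infty^2|x|^2)$. Together with
\eqref{taylor}, this gives $\delta>0$ such that for $|x|_\infty\leq\delta$
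\begin{align}
x\in X^+&\ \Longrightarrow\ S(x)\geq t+\kappa|x|^2,\label{plus}\\
x\in X^-&\ \Longrightarrow\ \sqrt{E(\iota[s,x])}\leq t-\kappa|x|^2.\label{minus}
\end{align}
Let $\cD\subset\cX^-$ be the disk bundle of radius $r\leq\delta$, with $r$ to be
fixed in Step~3. By \eqref{minus}, $\iota$ maps $(\cD,\partial\cD)$ to
$(\Lambda^{t+\eps},\Lambda^{t-\eps})$ whenever $\eps<\kappa r^2$.

\emph{Step 3: admissible curves.}
As $z$ is prime, its orbit is embedded in the unit tangent bundle of $M$. So the
orbit of the core has an open neighborhood $\cO$ in the unit tangent bundle of
$V$ such that $de$ is injective on $\cO$, $d\theta>0$ on $\cO$, and $\cO$ lies
over $\{|y|<\delta\}$.

Call a closed broken geodesic $\gamma$ in $M$ \emph{admissible} if it lifts to a
closed curve in $V$ which winds $k$ times and whose one-sided unit tangent
vectors all lie in $\cO$. This lift is unique. Lift it further to $\R\times B$.
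Let $s$ be the $\theta$-coordinate of the base point, and let $(ih,x_i)$ be the
unique point where the curve meets $\{ih\}\times B$. We obtain a point
$\varphi(\gamma)=[s,x]\in\cX$, with $|x|_\infty<\delta$ and
$\ell(\gamma)\geq S(x)$. Let $\varphi^-(\gamma)$ be its projection to $\cX^-$. By
\eqref{plus},
\begin{equation}\label{key}
\varphi^-(\gamma)\text{ is in the zero section}\ \Longrightarrow\
\ell(\gamma)\geq S(x)\geq t+\kappa|x|^2 .
\end{equation}

For $[s,x]\in\cD$, the unit tangent vectors of $\iota[s,x]$ are within $O(r)$ of
those of the core. The tangent vectors of a minimizing geodesic between the ends
of a subarc of length at most $2h$ also approach those of the core as $r\to0$.
Fix $r$ so small that $\iota[s,x]$ has length at most $2t$, is admissible, and
stays admissible when any such subarcs with disjoint interiors are replaced by
minimizing geodesics.

\emph{Step 4: a closed set.}
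Assume $\eps<h/2$ and let $\gamma\in\Lambda^{t+\eps}$. Starting at $\gamma(0)$,
divide $\gamma$ into $Nk$ arcs of equal length. Replace each arc by the
minimizing geodesic between its ends, and call the resulting polygon $\pi\gamma$.
Its vertices depend continuously on $\gamma$. Its sides have length at most
$(t+\eps)/(Nk)$, and $\ell(\pi\gamma)\leq\sqrt{E(\gamma)}$.

Let $\cU\subset\Lambda^{t+\eps}$ be the open set on which $\pi\gamma$ has
non-constant sides and is admissible. The map $\varphi^-\circ\pi\colon\cU\to\cX^-$
is continuous. Let $Z\subset\cU$ be the preimage of the zero section. By
\eqref{key}, $Z$ is disjoint from $\Lambda^{t-\eps}$.

We claim that $Z$ is closed in $\Lambda^{t+\eps}$ if $\eps$ is less than a
constant. Let $\gamma\in Z$ and $\varphi(\pi\gamma)=[s,x]$. Then
\[
t+\kappa|x|^2\leq S(x)\leq\ell(\pi\gamma)<t+\eps .
\]
This has three consequences.
\begin{itemize}
\item[i)] We have $|x|_\infty^2<\eps/\kappa$.
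\item[ii)] The arc of $\pi\gamma$ from $e(ih,x_i)$ to $e((i+1)h,x_{i+1})$ exceeds
the distance between these points by less than $\eps$.
\item[iii)] Every side of $\pi\gamma$ has length in $[h-\eps,h+\eps]$. Indeed,
each side is at most $(t+\eps)/(Nk)$ and their sum is at least $t$.
\end{itemize}
The segment $z|_{[ih,(i+1)h]}$ is the only shortest path between its ends. So by
i) and ii), the lift of $\pi\gamma$ lies in an arbitrarily thin neighborhood of
the core once $\eps$ is small. By iii), each side is then a geodesic of length
close to $h$ in this neighborhood, along which $\theta$ increases. Its unit
tangent vectors are therefore close to those of the core.

Consequently there are $c_\infty\in(0,\min\{\kappa r^2,h/2\})$ and a compact set
$\cO'\subset\cO$ such that, for $\eps<c_\infty$ and $\gamma\in Z$, all unit
tangent vectors of the lift of $\pi\gamma$ lie in $\cO'$. A limit of such
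polygons is admissible and has sides of length at least $h/2$. This proves the
claim.

\emph{Step 5: the left inverse.}
By Step~4 and excision, there is a homomorphism
\[
\rho\colon H_*(\Lambda^{t+\eps},\Lambda^{t-\eps})\to
H_*(\Lambda^{t+\eps},\Lambda^{t+\eps}\setminus Z)\cong
H_*(\cU,\cU\setminus Z)\to H_*(\cX^-,\cX^-\setminus0).
\]
By the choice of $r$ we have $\iota(\cD)\subset\cU$, so $\rho\circ\iota_*$ is
induced by $\varphi^-\circ\pi\circ\iota$.

For $\gamma=\iota[s,x]$ and $\mu\in[0,1]$, let $\gamma^{(\mu)}$ be obtained by
replacing the initial fraction $\mu$ of each of the $Nk$ arcs by a minimizing
geodesic. These curves are admissible and join $\gamma$ to $\pi\gamma$. If
$[s,x]\in\partial\cD$, they are shorter than $t$ by \eqref{minus}. Then
$\varphi^-(\gamma^{(\mu)})$ avoids the zero section, by \eqref{key}.

Hence $\varphi^-\circ\pi\circ\iota$ is homotopic to $\varphi^-\circ\iota$ as a map
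$(\cD,\partial\cD)\to(\cX^-,\cX^-\setminus0)$. The latter has the form
$[s,x]\mapsto[s',x]$ with $|s'-s|\leq h$, so it is homotopic to the inclusion.
Thus $\rho\circ\iota_*$ is an isomorphism.
\end{proof}

\begin{Remark}\label{thom}
Let $R$ be the coefficient ring. The homology of $(\cD,\partial\cD)$ vanishes in
degrees below $d$. If $(k-1)i(z)$ is even, then $H_d\cong H_{d+1}\cong R$ by the
Thom isomorphism. In this case $\Delta\colon H_d\to H_{d+1}$ is multiplication by
$\pm k$, because $S^1\times D^d\to\cD$ has degree $k$. If $(k-1)i(z)$ is odd,
then $H_d\cong R/2R$. In both cases $H_{d+1}(\cD,\partial\cD;\F_2)\cong\F_2$.\qed
\end{Remark}

\subsection{Bounded Depth}
Invertible elements are used to bound the lifetime of Floer classes in
\cite{KS}, for Hamiltonian diffeomorphisms of $\mathbb{CP}^n$. We do this here
with the powers of $\Theta$. The resonance theorem makes the bound independent of
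the power.

\begin{Theorem}\label{depth}
Assume that $F$ has finitely many prime closed geodesics, and let $\F$ be a
field. There are constants $C$ and $m_0$ such that, for $m\geq m_0$ and $t>0$,
every class in $H_m(\Lambda^t;\F)$ which vanishes in $\Lambda$ already vanishes
in $\Lambda^{t+C}$.
\end{Theorem}

\begin{proof}
Put $D=2n-2$. For large $j$ set
\[
a_j=(jD+n+\beta+1)/\bar\alpha,\qquad b_j=(jD-n-\beta)/\bar\alpha>0 .
\]
The class $\Theta^j$ has degree $n+jD$. By (R1) and \eqref{res}, it comes from a
class $\xi_j\in\HH^{a_j}_*$.

By (R1), $\Theta^{-j}$ is a class in $H^q(\Lambda;\F)$, where $q=jD+1-n$. By
\eqref{res}, the map $H_q(\Lambda^s;\F)\to H_q(\Lambda;\F)$ is zero for
$s<b_j+1/\bar\alpha$. So $\Theta^{-j}$ restricts to zero on these $\Lambda^s$,
and hence comes from a class $\eta_j\in\HH^{-b_j}_*$.

The number $C_1=a_j-b_j$ does not depend on $j$. The classes $\xi_j\eta_j-1$ lie
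in the kernel of $\HH_n^{C_1}\to\HH_n$, which is finite-dimensional by (R1) and
(M). So there is $C_2\geq C_1$ such that
\begin{equation}\label{unit}
\xi_j\eta_j=1\quad\text{in }\HH_n^{C_2}\quad\text{for all large }j.
\end{equation}

Next let $n+1\leq m'\leq n+D$. By \eqref{support}, a closed geodesic which can
contribute to degree $m'+1$ has positive and bounded mean index. There are only
finitely many such geodesics. By (M) and (R1), there is $C_3>0$ such that
$\HH^s_{m'}\to\HH_{m'}$ is injective for all these $m'$ and all $s\geq C_3$.

Now let $x\in H_m(\Lambda^t;\F)=\HH^t_m$ vanish in $\Lambda$, with $m$ large.
Choose $j$ so that $m'=m-jD$ lies in the range above. The class
$\eta_jx\in\HH^{t-b_j}_{m'}$ vanishes in $\HH_{m'}$. If $t\leq b_j$, it is zero by
(R1). Otherwise it vanishes at level $t-b_j+C_3$. In both cases $\xi_j\eta_jx$
vanishes at level $t+C_1+C_3$. By \eqref{unit}, $x$ vanishes at level
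$t+C_2+C_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Suppose that $F$ has only finitely many prime closed geodesics. Since $z$ has
large index and $\hi(z)=i(z)$, we have $i(z)\geq3$ and $\alpha:=\alpha(z)>0$.

We first choose the coefficients. In case (a), pick a prime $p$ which divides
$i(z)$ and $n-1$ to different orders, taking $p=2$ if $i(z)$ is odd, and let
$\F=\F_p$. In case (b) let $\F=\Q$. In case (c) let $\F=\F_2$.

Let $C$ be as in Theorem~\ref{depth}, enlarged so that
$C\geq(n+2\beta)/\bar\alpha$. Fix $0<\eps<\min\{c_\infty,1\}$. For $k\geq1$ write
$t=k\,\ell(z)$ and $d=k\,i(z)=\alpha t$.

\begin{Lemma}\label{gap}
There are arbitrarily large $k$, divisible by $2(n-1)$, such that no closed
geodesic $\gamma$ with $\eps\leq|\ell(\gamma)-t|\leq C+1$ can contribute to a
degree in $[d-1,d+2]$. In case (c), the same holds for the degree $d+1-n$.
\end{Lemma}

\begin{proof}
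Write $\gamma=c^q$ with $c$ prime. If $c$ is not resonant with $z$, then
\[
|\hi(\gamma)-d|\geq|\alpha(c)-\alpha|\,t-\alpha(c)(C+1).
\]
This tends to infinity with $k$, and \eqref{support} gives the assertion.

Let $0<\eta<\eps$. By Dirichlet's theorem there are arbitrarily large $k$,
divisible by $2(n-1)$, with the following property. For each prime $c$ resonant
with $z$ there is an integer $k_c$ with $|k_c\ell(c)-t|<\eta$. Moreover, if all
iterates of $c$ are non-degenerate, then $k_c\theta$ is within $\eta$ of $\Z$ for
every $\theta$ in \eqref{bott}. To see this, apply the theorem to the finitely
many numbers $2(n-1)\ell(z)/\ell(c)$ and $2(n-1)\theta\,\ell(z)/\ell(c)$.

For resonant $c$ we then have $|k_c\hi(c)-d|<\alpha\eta$. The condition on
$\ell(\gamma)$ gives $q=k_c\pm l$ with $1\leq l\leq(C+2)/\ell(c)$.

Suppose that $\hi(c)>n+1$. For small $\eta$ we get $|\hi(\gamma)-d|>n+1$. By
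\eqref{support}, $\gamma$ can contribute only to degrees greater than $d+2$ or
less than $d-1$. In case (c) we get $|\hi(\gamma)-d|>2n-1$, and $\gamma$ can
contribute only to degrees greater than $d+n$ or less than $d+1-n$.

Suppose instead that all iterates of $c$ are non-degenerate and $i(c)\geq3$. The
number $l$ takes finitely many values, and $l\theta\notin\Z$. Hence
$\psi((k_c\pm l)\theta)\to\pm\psi(l\theta)$ as $\eta\to0$. By \eqref{bott}, the
integer $i(\gamma)$ is arbitrarily close to the integer $d\pm i(c^l)$, so the two
are equal for small $\eta$. Since $i(c^l)\geq3$ and $\nu(\gamma)=0$, the geodesic
$\gamma$ can contribute only to degrees at least $d+3$ or at most $d-2$.
\end{proof}

Fix such a $k$, with $d>m_0$ and $t>C+1$. Then $d=j(n-1)$, where
\[
j=k\,i(z)/(n-1)
\]
is even. Write $\Lambda^\pm=\Lambda^{t\pm\eps}$ and
$W_m=H_m(\Lambda^+,\Lambda^-)$.

\begin{Lemma}\label{inj}
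For $m=d-1,\,d,\,d+1$, both maps $H_m(\Lambda^\pm;\F)\to H_m(\Lambda;\F)$ are
injective.
\end{Lemma}

\begin{proof}
By Lemma~\ref{gap} and (M), the homology of the pairs
$(\Lambda^-,\Lambda^{t-C-1})$ and $(\Lambda^{t+C+1},\Lambda^+)$ vanishes in
degrees $m$ and $m+1$.

A class in $H_m(\Lambda^-;\F)$ therefore comes from $\Lambda^{t-C-1}$. If it
vanishes in $\Lambda$, then by Theorem~\ref{depth} its preimage vanishes in
$\Lambda^{t-1}\subset\Lambda^-$.

A class in $H_m(\Lambda^+;\F)$ which vanishes in $\Lambda$ vanishes in
$\Lambda^{t+C+1}$, again by Theorem~\ref{depth}. It is zero because
$H_m(\Lambda^+;\F)\to H_m(\Lambda^{t+C+1};\F)$ is injective.
\end{proof}

In particular, with coefficients in $\F$, the sequence
\begin{equation}\label{ses}
0\to H_m(\Lambda^-)\to H_m(\Lambda^+)\to W_m\to0
\end{equation}
is exact for $m=d,\,d+1$. We now derive a contradiction in each case.

\medskip\noindent\emph{Case (a).}
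Let $R=\Z_{(p)}$ be the integers localized at $p$. For $m=d-1,d,d+1$, consider
\[
f\colon H_m(\Lambda^\pm;R)\to H_m(\Lambda;R).
\]
Its source is finitely generated by (M), and its target is free by (H1). By
Lemma~\ref{inj} and the universal coefficient theorem, $f$ is injective modulo
$p$. So a minimal set of generators of the source is mapped to part of a basis of
the target. Hence $f$ is injective and its image is a direct summand.

It follows that \eqref{ses} is exact over $R$ as well. For $m=d,d+1$ we have
$H_m(\Lambda;R)\cong R$, so each of the groups $H_m(\Lambda^\pm;R)$ is either
zero or maps isomorphically onto $H_m(\Lambda;R)$. Thus either $W_m=0$, or both
maps
\begin{equation}\label{zigzag}
W_m\longleftarrow H_m(\Lambda^+;R)\longrightarrow H_m(\Lambda;R)\cong R
\end{equation}
are isomorphisms.

Suppose that $i(z)$ is odd, so that $p=2$. Since $k$ is even,
Theorem~\ref{crossing} and Remark~\ref{thom} show that $W_d$ contains $\Z/2$.
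This is impossible.

So $i(z)$ is even. For $m=d,d+1$ the map
$\iota_*\colon H_m(\cD,\partial\cD;R)\cong R\to W_m$ is split injective. Hence
$W_m\neq0$, and $\iota_*$ and the maps \eqref{zigzag} are all isomorphisms. They
commute with $\Delta$. On $(\cD,\partial\cD)$ this operator is multiplication by
$\pm k$, and on $\Lambda$ it is multiplication by $\pm j$. Therefore $kR=jR$, so
$j/k=i(z)/(n-1)$ is a unit in $\Z_{(p)}$. This contradicts the choice of $p$.

\medskip\noindent\emph{Case (b).}
By (H2) and Lemma~\ref{inj}, $H_d(\Lambda^+;\Q)=0$. So $W_d=0$ by \eqref{ses}.
But $i(z)$ is even, and Theorem~\ref{crossing} embeds
$H_d(\cD,\partial\cD;\Q)\cong\Q$ into $W_d$.

\medskip\noindent\emph{Case (c).}
Here we use a product relation, as in \cite{GG,Ba}. Let $w$ generate
$H_{d+1}(\cD,\partial\cD;\F_2)$. By Theorem~\ref{crossing} and \eqref{ses},
$\iota_*w$ is non-zero and lifts to a class $x\in H_{d+1}(\Lambda^+;\F_2)$. By
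Lemma~\ref{inj}, the image $\bar x$ of $x$ in $H_{d+1}(\Lambda;\F_2)$ is non-zero
and does not come from $\Lambda^-$. Thus $\crit(\bar x)\geq t-\eps$.

By (H3), $o\cap\bar x\neq0$. The image of $o\cap x$ in $W_{d+1-n}$ is
$\iota_*(\iota^*o\cap w)$, which is zero by Remark~\ref{thom}. So $o\cap x$ comes
from $\Lambda^-$. By Lemma~\ref{gap} and (M), it even comes from
$\Lambda^{t-C-1}$. Hence
\[
\crit(\bar x)-\crit(o\cap\bar x)\geq C+1-\eps>C\geq(n+2\beta)/\bar\alpha .
\]
The degrees of these two classes differ by $n$, so this contradicts
\eqref{res}.\qed

\subsection{Proof of Proposition~\ref{pinch}}\label{sec:prop}
Let $\delta$ be the minimum of $K$. Under either hypothesis,
$\sqrt\delta>\lambda/(\lambda+1)$ and $K\leq1$. By Rademacher's length estimate
\cite[Theorem 1]{Ra04}, every closed geodesic $c$ satisfies
\[
\ell(c)\geq\pi(1+1/\lambda)>\pi/\sqrt\delta .
\]
By the Morse--Schoenberg comparison theorem, a geodesic of length greater than
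$q\pi/\sqrt\delta$ has index at least $q(n-1)$; see \cite{Ra04,Ra07}. Applying
this to $c$ and to its iterates gives
\[
i(c)\geq n-1\geq3,\qquad
\hi(c)\geq(n-1)\sqrt\delta\,\frac{\lambda+1}{\lambda}>n-1 .
\]
Under the first hypothesis, the second estimate gives $\hi(c)>n+1$. Under the
second hypothesis, all iterates of $c$ are non-degenerate and $i(c)\geq3$. So
every prime closed geodesic has large index. A hyperbolic one satisfies
$i(z)=\hi(z)>n-1$. Hence case (a) or case (b) of Theorem~\ref{main} applies.\qed

\end{document}
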